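\documentclass[12pt]{article}
\usepackage{amsthm,geometry,amssymb,amsmath,enumerate,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pbt}{{\rm pbt}}
\newcommand{\tb}{{\rm tb}}
\newcommand{\st}{{\rm st}}
\newcommand{\lag}{{\rm lag}}
\newcommand{\spr}{{\rm spread}}

\title{Asymptotically Optimal Additive Tree Spanners\\ from Tree Breadth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected graph of order $n$ with a tree decomposition of breadth $\rho$, and let $p$ be the largest depth of a perfect binary topological minor of the decomposition tree. Bendele and Rautenbach constructed spanning trees of $G$ with additive error $16\rho p+8\rho$, which gives error $O(\rho\log n)$. We determine the optimal leading terms of both bounds, for every $\rho$. They are $(8\rho-4)p$ and $2\log_\alpha(n/\rho)$, where $\alpha>1$ satisfies $\alpha^{2\rho}=\alpha+1$. Both are attained in polynomial time, the second without access to a decomposition. Given only $G$ and $\rho$, error $O(\rho(p+1))$ is attainable in linear time.
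\end{abstract}

\section{Introduction}

We determine, up to terms of lower order, the additive error with which spanning trees approximate the distances in graphs of order $n$ and tree breadth at most $\rho$. In the worst case this error is $(2+o(1))\log_\alpha(n/\rho)$ as $n/\rho\to\infty$, where $\alpha>1$ is the solution of $\alpha^{2\rho}=\alpha+1$. For $\rho=1$, the base $\alpha$ is the golden ratio, and the error is about $2.88\log_2n$. In general, the leading term lies between $(4\rho-2)\log_2(n/\rho)$ and $4\rho\log_2(n/\rho)$.

The closest earlier work is by Bendele and Rautenbach \cite{bera}. From a tree decomposition of breadth $\rho$ with underlying tree $T$, they construct an additive tree $8\rho(2\pbt(T)+1)$-spanner in time $O(m\cdot\pbt(T))$, where $m$ is the number of edges and $\pbt(T)$, defined below, measures the branching of $T$. When only the graph is given, they obtain error about $48\rho\log_2n$. We lower the coefficient of $\pbt(T)$ from $16\rho$ to $8\rho-4$, and show that the new value is optimal for every $\rho$. Before \cite{bera}, Dragan and K\"ohler \cite{drko} had found multiplicative tree $2\rho\lfloor\log_2n\rfloor$-spanners, and Dragan and Abu-Ata \cite{drab} had achieved additive error $2\rho\log_2n$ with a collection of $\log_2n$ trees. In the other direction, Kratsch et al.~\cite{kr} gave graphs of tree breadth $1$ that force an error larger than $\log_2(n/3)$. See \cite{codr,dr} for recent accounts of the area.

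Our proofs use the contraction of balanced ball separators from \cite{drko}, and a coarse form of the layering partition of \cite{brchdr,chdr}. Our lower bounds refine the trees of ladder gadgets used by Corneil et al.~\cite{codr} for collective tree spanners.

We first fix our terminology. Graphs are finite, simple, and undirected, and $d_G$ denotes distance in a connected graph $G$. A subtree $R$ of $G$ is {\it $k$-additive} if $d_R(u,v)\leq d_G(u,v)+k$ for all $u,v\in V(R)$. A spanning $k$-additive subtree is an {\it additive tree $k$-spanner}. A spanning tree $R$ with $d_R\leq k\cdot d_G$ is a {\it multiplicative tree $k$-spanner}.

A {\it tree decomposition} $(T,(X_t)_{t\in V(T)})$ of $G$ assigns a {\it bag} $X_t\subseteq V(G)$ to each node $t$ of a tree $T$, so that each edge lies in a bag, and the nodes whose bags contain a given vertex form a non-empty subtree. It has {\it breadth} at most $\rho$ if each $X_t$ lies in a ball $B_t$ of radius $\rho$ in $G$. The {\it tree breadth} $\tb(G)$ is the least possible breadth. Contracting edges of $G$ and replacing the bags by their images does not increase the breadth. We write $\pbt(T)$ for the largest depth of a perfect binary tree of which $T$ contains a subdivision. All constants implicit in $O(\cdot)$ are absolute, and $\log$ means $\log_2$.

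\section{Results}

Throughout, $\rho$ is a positive integer, and $\alpha=\alpha_\rho>1$ is defined by $\alpha^{2\rho}=\alpha+1$. Our two main results are as follows.

\begin{theorem}\label{thm1}
Given a connected graph $G$ and a tree decomposition $(T,(X_t)_{t\in V(T)})$ of breadth at most $\rho$, one can find in polynomial time an additive tree $k$-spanner of $G$ with
$$k=(8\rho-4)\pbt(T)+O\Big(\rho\sqrt{\pbt(T)+1}\Big).$$
Conversely, for all $\rho,p\geq1$, some connected graph has such a decomposition with $\pbt(T)\leq p$ and has no additive tree $k$-spanner with $k<(8\rho-4)p$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $n\geq4\rho$. Given only a connected graph $G$ of order $n$ with $\tb(G)\leq\rho$, one can find in polynomial time an additive tree $k$-spanner of $G$ with
$$k=2\log_\alpha(n/\rho)+O\Big(\rho\sqrt{\log(n/\rho)}\Big).$$
Conversely, for some such graph, every additive tree $k$-spanner has
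$$k\geq2\log_\alpha(n/\rho)-O\big(\rho\log\log(n/\rho)\big).$$
\end{theorem}

We leave the exact size of the lower order terms open. If one gives up the optimal constant, then the factor $\pbt(T)$ in the running time of \cite{bera} can be removed.

\begin{theorem}\label{thm3}
Given a connected graph $G$ with $m$ edges and an integer $\rho\geq\tb(G)$, one can find in time $O(m)$ an additive tree $O(\rho(p+1))$-spanner of $G$, where $p$ is the minimum of $\pbt(T)$ over all tree decompositions of $G$ of breadth at most $\rho$.
\end{theorem}

Let $\lambda=2\rho$, $\gamma=2\lambda-2$, and $\varphi=(1+\sqrt5)/2$. Since $1<\alpha\leq\varphi$, we have
\begin{equation}\label{ealpha}
\alpha^{\lambda-1}<2<\alpha^\lambda\leq\varphi^2.
\end{equation}
A {\it rooted graph} is a connected graph $H$ with a root $r$. The {\it height} of a vertex $u$ is $h(u)=d_H(u,r)$. The {\it excess} of a walk from $u$ to $v$ is its length minus $h(u)-h(v)$. Excess is non-negative, and additive under concatenation. The excess of a vertex in a subtree containing $r$ is the excess of its path to $r$.

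A tree decomposition of a rooted graph is always taken to have non-empty bags, and is rooted at a node whose bag contains $r$. Let $V_t$ be the union of the bags in the subtree of $T$ rooted at $t$. For a connected vertex set $K$, let $t_K$ be the node closest to the root whose bag meets $K$. We use the following standard fact freely. If $t'$ is the parent of $t$, then every connected set meeting both $V_t$ and the bag of a node outside the subtree at $t$ meets $X_t\cap X_{t'}$.

The {\it Strahler number} $\st(t)$ is $0$ if $t$ has no child. Otherwise it is the largest Strahler number of a child of $t$, increased by $1$ if two children attain this maximum. Equivalently, it is the largest depth of a subdivided perfect binary tree that lies in the subtree at $t$ and respects the ancestor relation. The {\it rank} of a decomposition is the Strahler number of its root. It is at most $\pbt(T)$.

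\medskip

We begin with the extremal examples. For $1\leq s\leq\lambda-1$ and $N\geq1$, the {\it ladder} consists of two {\it rails} $u_0\ldots u_N$ and $v_0\ldots v_N$, a path of length $s$ from the root $u_0$ to $v_0$, and $2N$ {\it spiders}. A spider is a new vertex joined to three given vertices by new paths of length $\rho$. For $1\leq i\leq N$, there is a spider of the first kind on $\{u_{i-1},u_i,v_{i-1}\}$, followed by one of the second kind on $\{u_i,v_{i-1},v_i\}$. The vertex sets of the $u_0$-$v_0$-path and of the spiders, in this order, form a path decomposition of breadth at most $\rho$.

\begin{lemma}\label{lladder}
If $S$ is a spanning tree of the ladder with $d_S(u_N,v_N)<N$, then $u_N$ has excess at least $\lambda+s-1$ or $v_N$ has excess at least $\lambda-s$ in $S$.
\end{lemma}
\begin{proof}
We have $h(u_i)=i$ and $h(v_i)=i+s$. A spider contains $u_i$ and $v_j$ only if $j\in\{i-1,i\}$. Hence, crossing a spider from the first rail to the second has excess at least $\lambda+s-1$, and crossing in the other direction has excess at least $\lambda-s$.

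Suppose that the conclusion fails. Then the path in $S$ from $u_N$ to $u_0$ uses only the first rail and the interiors of spiders of the first kind. The path from $v_N$ to $u_0$, until it reaches $v_0$, uses only the second rail and the interiors of spiders of the second kind. This initial segment has length at least $N$ and avoids the former path, so $d_S(u_N,v_N)\geq N$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm1} and \ref{thm2}]
Fix $s$ and an integer $J\geq1$, and let $N=2J+\lambda$. For $j\leq0$, let $G_j$ be a single vertex. For $j\geq1$, form $G_j$ from a ladder by identifying $u_N$ with the root of a copy of $G_{j-(\lambda+s-1)}$, and $v_N$ with the root of a copy of $G_{j-(\lambda-s)}$. Let $G$ consist of two copies of $G_J$ with their roots identified.

An additive tree $(2J-1)$-spanner of $G$ would induce on each ladder a spanning tree to which Lemma \ref{lladder} applies. By induction, each copy of $G_J$ would contain a vertex of excess at least $J$. These two vertices would have error at least $2J$, so no such spanner exists.

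Join the first bag of each ladder to the last bag of its parent ladder, and join the first bags of the two top ladders by an edge $f$. This gives a tree decomposition of $G$ of breadth at most $\rho$, with tree $T$, say.

For Theorem \ref{thm1}, take $s=\lambda-1$ and $J=\gamma p$. Now $G_j$ is built from $G_{j-\gamma}$ and $G_{j-1}$. By induction, its decomposition has rank at most $\lceil j/\gamma\rceil-1$ for $j\geq1$. Thus both rooted components of $T-f$ have rank at most $p-1$. If $T$ contains a subdivided perfect binary tree of depth $q\geq1$, then one of its two halves points away from $f$, and so $q-1\leq p-1$. Hence $\pbt(T)\leq p$, while $2J=(8\rho-4)p$.

For Theorem \ref{thm2}, take $s=1$. Now $G_j$ is built from $G_{j-\lambda}$ and $G_{j-\lambda+1}$. By induction, it has at most $\alpha^{j+\lambda}-1$ ladders for $j>-\lambda$. So $G$ has $O(\rho(J+\rho)\alpha^J)$ edges. Let $x=\log(n/\rho)\geq2$, and let $C$ be a large constant. If the value of $J$ chosen below is not positive, then the claimed bound is trivial.

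If $\rho\leq x^2$, take $J=\lfloor\log_\alpha(n/\rho)-C\rho\log x\rfloor$. By (\ref{ealpha}), the order of $G$ is $O(nx^{3-C/2})$, and hence at most $n$.

If $\rho>x^2$, perform the construction for $\rho'=\lceil x\rceil$ and $J=\lfloor(2\rho'-1)(x-C\log x)\rfloor$, and replace every edge by a path of length $\tau=\lfloor\rho/\rho'\rfloor$. The order is $O(\tau2^xx^{3-C})$, and hence at most $n$. Adding a leaf bag for each of these paths shows that the tree breadth is at most $\tau\rho'\leq\rho$. The paths entirely contained in a spanning tree define a spanning tree of the original graph. So the error is at least $2\tau J\geq4\rho x-O(\rho\log x)$, which suffices by (\ref{ealpha}).

In both cases, adding pendant vertices makes the order exactly $n$.
\end{proof}

For the upper bounds we build the spanning tree recursively. A {\it step} for a rooted graph $H$ is a subtree $R$ that contains $r$ and at least one edge. Its {\it depth} is $\max_xd_R(x,r)$. The {\it components of the step} are the components $K$ of $H-V(R)$. Let $N(K)\subseteq V(R)$ be the set of neighbors of $K$, and let $H_K$ arise from $H$ by contracting $V(H)\setminus K$ to a new root. Put
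$$\lag(K)=\max_{x\in N(K)}d_R(x,r)-\min_{x\in N(K)}h(x),
\qquad \spr(K)=\max_{x,y\in N(K)}d_R(x,y).$$
Call $K$ {\it sheltered} if $N(K)$ lies in one component of $R-r$. The step has {\it width} at most $w$ if $R$ is $w$-additive and all lags and spreads are at most $w$. The width is at most twice the depth.

We apply a step to $G$, rooted arbitrarily, then to every $G_K$, and so on. Each edge of a contracted graph is identified with one edge from which it arises. For each graph $H$ in the recursion, the steps for $H$ and its descendants form a spanning tree $S_H$ of $H$.

There will be {\it long} and {\it short} steps. We apply a long step to $G$, and to $H_K$ whenever $K$ is a sheltered component of a short step. All other graphs receive a short step. The point of this rule is that a pair of vertices pays for the large spread of a long step only a bounded number of times. A {\it chain} is a sequence $H_0,\ldots,H_j$ of graphs in the recursion with $H_i=(H_{i-1})_{K_i}$. It is a {\it run} if every $K_i$ is an unsheltered component of a short step.

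\begin{lemma}\label{lrec}
Let $M\geq\rho$. Assign a number $\mu(H)\geq0$ to each graph in the recursion, and write $\Delta(K)=\mu(H)-\mu(H_K)$. Suppose that the following hold.
\begin{enumerate}[(i)]
\item Every step has width $O(M)$, and its components satisfy $\Delta(K)\geq0$ and $\lag(K)\leq\Delta(K)+O(\rho)$.
\item Every component of a long step satisfies $\Delta(K)\geq M$.
\item In every run, $\sum_i\lag(K_i)$ and $\frac12\sum_i\spr(K_i)$ are at most $\Delta+O(\rho+\rho\Delta/M)$, where $\Delta=\sum_i\Delta(K_i)$.
\end{enumerate}
Then $S_G$ is $(2\mu(G)+O(\eta))$-additive, where $\eta=M+\rho\mu(G)/M$.
\end{lemma}
\begin{proof}
A chain starting at $H$ involves at most $\mu(G)/M$ components of long steps, and hence at most $\mu(G)/M+1$ sheltered components of short steps. These divide it into runs. By (i) and (iii), its lags sum to at most $\mu(H)+O(\eta)$. The excess of $u\in K$ in $S_H$ is at most $\lag(K)$ plus its excess in $S_{H_K}$, and the vertices of a step have excess $O(M)$ in that step. Therefore every vertex has excess at most $\mu(H)+O(\eta)$ in $S_H$.

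Given $u,v\in V(G)$, take the longest chain $G=H_0,\ldots,H_j=H$ with $u,v\in K_i$ for $1\leq i\leq j$. A shortest $u$-$v$-path in $H$ meets the step $R$ for $H$. Let $x$ and $y$ be its first and last vertices in $R$. If $u$ lies in a component $K$ of this step, then $x\in N(K)$, and $d_H(u,x)$ is at least the height of $u$ in $H_K$. The bounds on excess and spread give
$$d_{S_H}(u,x)\leq d_H(u,x)+\mu(H)+O(\eta).$$
This is trivial if $u\in V(R)$, and the same bound holds for $v$ and $y$. Since $R$ is $O(M)$-additive and $d_H(u,v)\leq d_G(u,v)$, we obtain
\begin{equation}\label{elast}
d_{S_H}(u,v)\leq d_G(u,v)+2\mu(H)+O(\eta).
\end{equation}

Now undo the contractions. In passing from $S_{H_i}$ to $S_{H_{i-1}}$, the $u$-$v$-path grows by at most $\spr(K_i)$. Once it avoids the root, it never changes again. If $K_i$ is sheltered, then it avoids the root of $H_{i-1}$. Let $a$ be the last index for which $K_a$ is a sheltered component of a short step, with $a=0$ if there is none. Only indices $i\geq a$ contribute. The indices $a$ and $a+1$ contribute $O(M)$, and the remaining ones form a run. The total growth is thus at most $2(\mu(G)-\mu(H))+O(\eta)$. Together with (\ref{elast}), this proves the lemma.
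\end{proof}

We turn to the long steps. From now on, $H$ is a rooted graph with at least two vertices and a tree decomposition of breadth at most $\rho$. Let $L=4\lambda$. A {\it region} is the vertex set $D$ of a component of the subgraph induced by the vertices of height at least $j$, for some $j\in\{0,L,2L,\ldots\}$. Its {\it base} $\partial D$ consists of its vertices of height $j$, and its {\it slab} of those with height in $(j,j+L]$. Under inclusion the regions form a rooted tree, whose root $V(H)$ we also denote by $H$. The slabs partition $V(H)\setminus\{r\}$, and the slab of $D$ contains the bases of the children of $D$.

For integers $a$ and $b$, let
$$a*b=\max\left\{a,\ b,\ \left\lfloor\frac{a+b-1}{2}\right\rfloor+\lambda\right\}.$$
This operation is symmetric and monotone, and
\begin{equation}\label{estar}
a*(a-\gamma)=a,\qquad\qquad \alpha^{a*b}\leq\alpha^a+\alpha^b.
\end{equation}
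Indeed, for $i=\lfloor(a+b-1)/2\rfloor$, convexity and integrality give $\alpha^a+\alpha^b\geq\alpha^i+\alpha^{i+1}=\alpha^{i+\lambda}$.

The next lemma is the counterpart of Lemma \ref{lladder}. It says that merging any number of paths costs no more than merging the worst two.

\begin{lemma}\label{lmerge}
Let $C$ be a child of the region $D$. Let $g$ and $e(u)$, for $u\in\partial C$, be integers with $e(u)\leq g$ for all $u$, and $e(u)*e(v)\leq g$ for all $u\neq v$. Then there is $z\in\partial D$ such that every $u\in\partial C$ has a path to $z$ of excess at most $g-e(u)$ that lies, apart from $z$, in the slab of $D$.
\end{lemma}
\begin{proof}
Let $j$ be the height of $\partial D$. For $u\in\partial C$, fix a shortest path $P_u$ from $u$ to $r$, and put $\theta(u)=j+2\lambda+e(u)-\max_ve(v)$. Call a bag {\it high} if, for every $u$, it contains a vertex of $P_u$ of height at least $\theta(u)$.

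Consider the path in $T$ from the root to $t_C$. Each $P_u$ meets the intersection of any two consecutive bags on it. The first bag is not high, since its heights are at most $\lambda$. The last bag is high, since its heights are at least $j+3\lambda$. Choose consecutive bags $X'$ and $X$ such that $X$ is high and $X'$ is not. There are $v\in\partial C$ and a vertex $y$ of $P_v$ in $X\cap X'$ with $h(y)\leq\theta(v)-1$. As $X$ also contains a vertex of height at least $j+2\lambda$, all heights in $X$ lie in $[j+\lambda,j+3\lambda]$. Shortest paths between vertices of $X$ have length at most $\lambda$, so they lie in the slab of $D$.

If $\partial C=\{v\}$, then we simply follow $P_v$ to $\partial D$. Otherwise, choose for every $u$ a vertex $x_u$ of $P_u$ in $X$ of height $\theta(u)+\delta_u$ with $\delta_u\geq0$. Let $w\neq v$ minimize $\delta_w$. We have two options.

In the first, $z$ is the vertex of $P_v$ of height $j$. The vertex $v$ follows $P_v$, with excess $0$. Every $u\neq v$ follows $P_u$ to $x_u$, a shortest path to $y$, and $P_v$ to $z$. The excess of this walk plus $e(u)$ is at most
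$$\lambda+h(y)-h(x_u)+e(u)\leq\lambda+e(v)-1-\delta_w.$$
In the second, $z$ is the vertex of $P_w$ of height $j$, and every $u$ goes to $z$ through $x_u$ and $x_w$ in the same manner. The excess plus $e(u)$ is at most
$$\lambda+h(x_w)-h(x_u)+e(u)\leq\lambda+e(w)+\delta_w.$$
The two right-hand sides are integers with sum $e(v)+e(w)-1+2\lambda$. So one of them is at most $e(v)*e(w)\leq g$.
\end{proof}

The vertex $z$ and the paths can be found by a breadth first search from each vertex of $\partial D$, without knowing the decomposition.

Let ${\cal F}$ be a set of regions that contains $H$ and is closed under taking parents. An integer function $g$ on ${\cal F}$ is {\it admissible} if $g\geq\gamma$, if $g$ is monotone under inclusion, and if $g(C)*g(C')\leq g(D')$ for all distinct siblings $C,C'\in{\cal F}$ with a grandparent $D'$. A region $C\in{\cal F}\setminus\{H\}$ is {\it dominant} if $g(C')\leq g(C)-\gamma$ for all siblings $C'\neq C$ in ${\cal F}$.

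\begin{lemma}\label{llong}
Let $g$ be admissible on ${\cal F}$, and suppose that every nested family in ${\cal F}$ has at most $q$ regions that are not dominant. From $H$, ${\cal F}$, and $g$, one can find in polynomial time a step of width at most $2g(H)+2(q+2)L$ such that each of its components has lag at most $g(H)$ and lies in a region outside ${\cal F}$.
\end{lemma}
\begin{proof}
The step $R$ will span $r$ and the slabs of all regions in ${\cal F}$. We process children before parents. When processing $D$, we give each vertex of its slab a pointer to a neighbor, so that the pointers lead within the slab to $\partial D$. A {\it default} pointer goes to a neighbor of smaller height. For $x\in\partial D$, let $e(x)$ be the largest excess of a pointer path ending in $x$ at the moment when $D$ has been processed. Put $e=0$ at vertices that lie in no base of a region in ${\cal F}$. We maintain that $e(x)\leq g(D)$ for $x\in\partial D$ and, if $D$ has a parent $D'$, that
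\begin{equation}\label{einv}
e(x)*e(y)\leq g(D')\quad\mbox{for all distinct }x,y\in\partial D.
\end{equation}

If $D$ has no dominant child, use default pointers. Each positive value $e(x)$ on $\partial D$ is then inherited from a base vertex of a child in ${\cal F}$, and distinct vertices inherit from distinct vertices. So $e(x)\leq g(D)$. If $x$ and $y$ inherit from the same child, then (\ref{einv}) follows by induction. If they inherit from different children, it follows from admissibility. If one of the values is $0$, it follows from $g(D)*0=g(D)$.

Suppose that $D$ has a dominant child $C$. Apply Lemma \ref{lmerge} with the bound $g(D)$ and the values $\max\{e(u),g(D)-\gamma\}$ on $\partial C$. Its hypotheses hold by induction and (\ref{estar}). In the union of the resulting paths, let the pointers follow a shortest path tree towards $z$. Use default pointers for the rest of the slab. Every slab vertex now reaches $\partial D$ with excess at most $\gamma$, and with excess $0$ unless it arrives at $z$. Every $u\in\partial C$ arrives at $z$ with excess at most $g(D)-e(u)$. By dominance, all other slab vertices $u$ have $e(u)\leq g(D)-\gamma$. Hence $e(z)\leq g(D)$, and $e(x)\leq g(D)-\gamma$ for all other $x\in\partial D$. By (\ref{estar}), the invariant holds.

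In the end, all vertices of $R$ have excess at most $g(H)$. Each component $K$ of the step lies in a maximal region $C\notin{\cal F}$, and $N(K)\subseteq\partial C$. Thus $\lag(K)\leq g(H)$.

For $u,v\in V(R)$, let $D$ be the smallest region in ${\cal F}$ containing both, and let $j$ be the height of $\partial D$. The paths from $u$ and $v$ to $r$ have a common vertex of height at least $j-(q+1)L$. Indeed, take the vertex $z$ chosen for the smallest dominant region containing $D$, or take $r$ if there is no such region. Consequently,
\begin{equation}\label{ewidth}
d_R(u,v)\leq\big(h(u)+h(v)-2(j+L)\big)+2g(H)+2(q+2)L.
\end{equation}
By the choice of $D$, every $u$-$v$-path in $H$ has a vertex of height at most $j+L$. So the first bracket is at most $d_H(u,v)$. If $u,v\in N(K)$, it is $0$. This bounds the width.
\end{proof}

To relate regions to the decomposition, let $\pi(D)=\max\{\st(t):V_t\subseteq D\}$, where $\max\emptyset=-\infty$.

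\begin{lemma}\label{lpi}
\begin{enumerate}[(i)]
\item If $X_t$ meets a region $C$ with parent $D$, then $V_t\subseteq D$.
\item If distinct siblings $C,C'$ with grandparent $D'$ satisfy $\pi(C),\pi(C')\geq i$ for an integer $i$, then $\pi(D')>i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Every vertex of $X_t$ is within distance $\lambda$ of $C$, and hence lies in $D$. A shortest path from $v\in V_t$ to $r$ meets $X_t$, and heights decrease along it. So $v\in D$.

(ii) Choose nodes $t,t'$ of Strahler number at least $i$ with $V_t\subseteq C$ and $V_{t'}\subseteq C'$. Neither is an ancestor of the other, so their lowest common ancestor $s$ has $\st(s)>i$. The parent of $C$ is connected and contains $X_t\cup X_{t'}$, so it meets $X_s$. Now apply (i).
\end{proof}

The next two lemmas provide the short steps. Note that $H_K$ {\it inherits} a decomposition of breadth at most $\rho$ and rank $\st(t_K)$, formed by the images of the bags in the subtree at $t_K$. Its root bag contains the new root, because $X_{t_K}$ contains $r$ or meets the bag of the parent of $t_K$.

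\begin{lemma}\label{lrank}
Given a decomposition of $H$ of breadth at most $\rho$ and rank $p$, and an integer $\ell\geq1$, one can find in polynomial time a step of depth $O(\rho\ell)$ and, for each of its components $K$, a decomposition of $H_K$ of breadth at most $\rho$ and rank $p_K\leq p$, with the following properties.
\begin{enumerate}[(i)]
\item If $\rho\geq2$, then $\lag(K)\leq\lambda$ and $\spr(K)\leq3\lambda$, and $K$ is sheltered or $p_K<p$.
\item If $\rho=1$, then $\lag(K)$ and $\frac12\spr(K)$ are at most $2(p-p_K)+4$, and $K$ is sheltered or $p_K\leq p-\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The nodes of Strahler number $p$ form a path $t_0,t_1,\ldots$ starting at the root. If all their balls contain $r$, then their bags have heights at most $\lambda$, and a breadth first search tree from $r$ truncated at depth $\lambda$ suffices.

Otherwise, let $i\geq1$ be least with $r\notin B:=B_{t_i}$. Since $X_{t_i}$ meets $X_{t_{i-1}}$, we have $d_H(r,B)\leq\lambda$. Contract $B$, take a breadth first search tree from $r$ truncated at depth $\lambda$, and expand the contracted vertex to a spanning tree of $B$ of diameter at most $\lambda$. The resulting tree $R$ has depth at most $2\lambda$ and diameter at most $3\lambda$. It contains $B$ and all vertices of height at most $\lambda$. In particular, all vertices in $N(K)$ have height at least $\lambda$, and the bounds on lag and spread follow. If $\st(t_K)=p$, then $t_K=t_j$ for some $j>i$. So all paths from $N(K)$ to $r$ meet $B$, which is connected in $R-r$. Thus $K$ is sheltered.

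(ii) Contract edges of $T$ with nested bags as long as possible, which does not increase the rank. As in the star decompositions of Ducoffe, Legay, and Nisse \cite{duleni}, the center $c_t$ of $B_t$ now belongs to $X_t$. Otherwise all vertices of $X_t$, being adjacent to $c_t$, would lie in the next bag in the direction of the bags containing $c_t$.

We grow $R$ from $r$ by {\it treating} pending nodes. Initially only the root of $T$ is {\it pending}. Later, $V(R)$ is the union of the bags of a subtree of $T$ containing the root, and the pending nodes are the nodes outside this subtree that are adjacent to it. For a pending node $t$, the set $A_t=V_t\cap V(R)$ is a non-empty subset of $X_t$, and it does not change when other nodes are treated.

To treat $t$, let $t=t_0,t_1,\ldots$ be the path of its descendants with Strahler number $\st(t)$. Let $i$ be largest such that $X_{t_i}$ contains a vertex $a\in A_t$. Then $a$ lies in all of $X_{t_0},\ldots,X_{t_i}$. We add these bags to $R$ in three stages, each time attaching only vertices that are not yet in $R$.
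\begin{itemize}
\item If $c_{t_i}\in A_t$, put $b=c_{t_i}$ and attach the vertices of $X_{t_i}$ to $b$. Otherwise, put $b=a$.
\item Attach $c_{t_0},\ldots,c_{t_i}$ to $a$.
\item For $j=i,i-1,\ldots,0$, attach the vertices of $X_{t_j}$ to $c_{t_j}$.
\end{itemize}
All new vertices are within distance $2$ of $A_t$ in $R$. All vertices of $X_{t_i}\setminus A_t$ are children or grandchildren of $b$. The new pending nodes have Strahler number less than $\st(t)$, except for $t_{i+1}$, if it exists. For this node we have $A_{t_{i+1}}\subseteq X_{t_i}\setminus A_t$, and we call it {\it closed} if $b\neq r$.

We treat the root, and then keep treating pending nodes that are not closed and have Strahler number greater than $p-\ell$. By induction, the vertices of $A_t$ have depth at most $2(p-\st(t))+2$ in $R$ if $t$ is not closed, and at most $2(p-\st(t))+4$ if $t$ is closed. Here we use that $A_{t_{i+1}}$ has depth at most $2$ when $b=r$. So $R$ has depth $O(\ell)$.

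At the end, each component $K$ lies in $V_t\setminus A_t$ for a pending node $t$. It satisfies $N(K)\subseteq A_t$ and $p_K=\st(t_K)\leq\st(t)$, which gives the bounds on lag and spread. If $t$ is closed, then $K$ is sheltered. Otherwise $\st(t)\leq p-\ell$.
\end{proof}

For Theorem \ref{thm2}, we balance two operations. Breadth first search to depth $\lambda$ causes no lag, but spread up to $2\lambda$. Contracting a ball, as in \cite{drko}, adds up to $\lambda$ to both. The parameter $\kappa$ below records the current imbalance.

\begin{lemma}\label{lorder}
Given $H$, a set $U\subseteq V(H)$, and $\kappa\in\{-2,\ldots,2\}$, one can find in polynomial time a step of depth $O(\rho)$ that contains all vertices of height at most $\lambda$ and, for each of its unsheltered components $K$, an integer $q\geq0$ with $0\leq\kappa+q\leq3$, $\lag(K)\leq q\lambda$, $\spr(K)\leq(q+2)\lambda$, and
\begin{equation}\label{epot}
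|K\cap U|\left(\varphi^{\kappa+2q}+\varphi^{q+2}\right)\leq|U|\left(\varphi^\kappa+1\right).
\end{equation}
\end{lemma}
\begin{proof}
We use downward induction on $\kappa$. The {\it plain} step is a breadth first search tree from the root truncated at depth $\lambda$. Its components have lag $0$ and spread at most $2\lambda$. It suffices if $U=\emptyset$, so let $\nu=|U|>0$. The {\it weight} of a set is the number of its vertices in $U$. Let $(1-\beta)\nu$ be the largest weight of a component of the plain step, with $\beta=1$ if there is none. For a ball $B$, call a component $Z$ of $H-B$ {\it exposed} if $r\in Z\cup B$.

We claim that there is a ball $B$ of radius $\rho$ with $d_H(r,B)\leq\lambda$ whose exposed components have weight at most $\min\{\beta,1/2\}\nu$. Such a ball can be found by trying all centers.

Let $t$ be a deepest node such that $V_t$ has weight greater than $\nu/2$. All components of $H-X_t$ have weight at most $\nu/2$. If $r\in B_t$, then $B_t$ lies in the plain step, so $\beta\geq1/2$, and $B_t$ is as claimed. Otherwise, let $s$ be the first node on the path from the root to $t$ with $r\notin B_s$, and let $s'$ be its parent. The bag $X_{s'}$ lies in the plain step, so $d_H(r,B_s)\leq\lambda$. The exposed component of $H-B_s$ avoids $V_s$, and hence has weight less than $\nu/2$. If $\beta<1/2$, then the heaviest component of the plain step meets $V_s$ and avoids $X_{s'}$, so it lies in $V_s$. The exposed component then has weight at most $\beta\nu$. This proves the claim.

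Put
$$x=\frac{\varphi^{\kappa+2}+\varphi}{\varphi^\kappa+1},\qquad
y=\frac{\varphi^\kappa+\varphi^2}{\varphi^\kappa+1}.$$
If $\kappa\geq0$ and $(1-\beta)y\leq1$, take the plain step and $q=0$. In all other cases,
\begin{equation}\label{ebeta}
\min\{\beta,1/2\}\cdot x\leq1.
\end{equation}
Indeed, for $\kappa\leq-1$ we have $x\leq2$, with equality at $\kappa=-1$. For $\kappa\geq0$ we have $x+y\leq4$, so $1/x+1/y\geq1$, and $\beta<1-1/y\leq1/x$.

In these cases, contract $B$ to a vertex $b$. Each component $Z$ of $H-B$ gives a {\it piece}, induced by $Z\cup\{b\}$. The pieces are contractions of $H$, so they have tree breadth at most $\rho$. Root each unexposed piece at $b$ and take its plain step. Root each exposed piece at the image of $r$. Apply the induction hypothesis to it with $U\cap Z$ and $\kappa+1$ if $\kappa\leq1$, and take its plain step if $\kappa=2$.

All these trees contain $b$. Form $R$ from their union by expanding $b$ to a spanning tree of $B$ of diameter at most $\lambda$. Then $R$ contains all vertices of height at most $\lambda$. Each of the at most five levels of the induction adds at most $2\lambda$ to the depth.

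Components in unexposed pieces are sheltered, since their neighbors are joined to $B$ in $R-r$. Components that are sheltered in an exposed piece remain sheltered. Let $K$ be any other component, and let $Z\supseteq K$ be the corresponding exposed component. Undoing the contraction increases tree distances by at most $\lambda$ and does not decrease heights. So the lag and spread of $K$ grow by at most $\lambda$.

If $\kappa\leq1$, let $q'$ be the integer obtained for $K$ in its piece, and put $q=q'+1$. Multiplying (\ref{epot}) for the piece by $\varphi$, and using (\ref{ebeta}), we get
$$|K\cap U|\left(\varphi^{\kappa+2q}+\varphi^{q+2}\right)\leq|Z\cap U|\left(\varphi^{\kappa+2}+\varphi\right)\leq\nu\left(\varphi^\kappa+1\right).$$
If $\kappa=2$, put $q=1$. Here $\beta<1-1/y=1/(2\varphi)$, and (\ref{epot}) follows from $\beta(\varphi^4+\varphi^3)<\varphi^4/2<\varphi^2+1$.
\end{proof}

It remains to combine the lemmas. Since every step contributes an edge to $S_G$, the recursion has fewer steps than $G$ has vertices.

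\begin{proof}[Proof of the upper bound in Theorem \ref{thm1}]
Let $\ell=\lceil\sqrt{\pbt(T)+1}\,\rceil$ and $M=\gamma\ell$. Each graph $H$ in the recursion carries a decomposition. If its rank is $p$, put $\mu(H)=\gamma p$.

For a long step, let ${\cal F}$ consist of $H$ and all regions whose parent $D$ has $\pi(D)>p-\ell$, and let
$$g(D)=\gamma\big(1+\max\{0,\pi(D)-p+\ell\}\big).$$
Let $C,C'\in{\cal F}$ be distinct siblings with grandparent $D'$. Since $\pi(D')>p-\ell$, Lemma \ref{lpi}(ii) shows that one of $g(C)$ and $g(C')$ is at most $g(D')-\gamma$. So $g$ is admissible by (\ref{estar}), and a region in ${\cal F}$ is dominant whenever it has the same value as its grandparent. As $g$ takes at most $\ell+1$ values, Lemma \ref{llong} applies with $q=2\ell+2$. It gives width $O(M)$ and lags at most $M+\gamma$. Each component $K$ lies in a region whose parent $D$ has $\pi(D)\leq p-\ell$. By Lemma \ref{lpi}(i), we have $\st(t_K)\leq p-\ell$. With the inherited decomposition, $\Delta(K)\geq M$.

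For short steps, use Lemma \ref{lrank}. Conditions (i) and (ii) of Lemma \ref{lrec} now hold. If $\rho\geq2$, then (iii) holds because $\lambda\leq\gamma$ and $3\lambda\leq2\gamma$. If $\rho=1$, then it holds because $\gamma=2$ and a run has at most $\Delta/M$ steps. Since $\mu(G)\leq\gamma\,\pbt(T)$, the error is at most $2\gamma\,\pbt(T)+O(\rho\ell)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm2}]
First assume that $\rho$ is known. Put $M=\rho\lceil\sqrt{\log(n/\rho)}\,\rceil$, $\nu(H)=|V(H)|-1$, and $\mu(H)=\log_\alpha(\nu(H)/\rho)$. After computing a step, we add to it each of its components of order less than $\rho$, using a spanning tree of the component and one further edge. This turns width $w$ into width at most $3w+2\rho$, does not affect the other components, and ensures $\mu\geq0$.

For a long step, let ${\cal F}$ consist of the regions $D$ with $|D|\geq\alpha^{-M}\nu(H)$, and let
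$$g(D)=\gamma+M+\big\lfloor\log_\alpha(|D|/\nu(H))\big\rfloor.$$
By (\ref{estar}), we have $g(C)*g(C')\leq g(D)$ for distinct children $C,C'\in{\cal F}$ of $D$. So $g$ is admissible. If $C\in{\cal F}\setminus\{H\}$ is not dominant, then it has a sibling of order at least $\alpha^{-\gamma}|C|\geq|C|/7$. Its parent therefore has order at least $8|C|/7$. Hence Lemma \ref{llong} applies with $q\leq1+\log_{8/7}(2\alpha^M)=O(M/\rho)$. It gives width $O(M)$, lags at most $M+O(\rho)$, and $\Delta(K)\geq M$.

For a short step, use Lemma \ref{lorder} with $U=V(H)\setminus\{r\}$. After a long step, use $\kappa=0$. For an unsheltered component of a short step, continue with $\kappa+q-2\in\{-2,\ldots,1\}$. Short steps have depth $O(\rho)$, so only condition (iii) of Lemma \ref{lrec} remains.

Consider a run $H_0,\ldots,H_j$ with parameters $\kappa_i=\kappa_{i-1}+q_i-2$. Inequality (\ref{epot}) reads
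$$\varphi^{q_i+2}\,\nu(H_i)\left(\varphi^{\kappa_i}+1\right)\leq\nu(H_{i-1})\left(\varphi^{\kappa_{i-1}}+1\right).$$
Multiplying over $i$, and using $\alpha^\rho\leq\varphi$, we obtain
$$\frac12\sum_i\spr(K_i)\leq\rho\sum_i(q_i+2)\leq\rho\log_\varphi\frac{\nu(H_0)}{\nu(H_j)}+O(\rho)\leq\Delta+O(\rho).$$
Since $\sum_i(q_i-2)=\kappa_j-\kappa_0\leq4$, we also have
$$\sum_i\lag(K_i)\leq2\rho\sum_iq_i\leq\rho\sum_i(q_i+2)+4\rho\leq\Delta+O(\rho).$$
Lemma \ref{lrec} now gives the stated error.

No decomposition is used by this algorithm. Its numerical comparisons involve algebraic numbers of degree at most $n$ and take polynomial time. If $\rho$ is unknown, we try all values up to $n/4$, discard attempts in which a required ball or vertex is not found, and return the best tree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The tree of regions of $G$ is obtained in time $O(m)$ from the layering partition \cite{chdr}. Let $\sigma(D)$ be the Strahler number of $D$ in this tree. Fix, for the analysis only, a decomposition of breadth at most $\rho$ with $\pbt(T)=p$.

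We claim that $\sigma(D)\geq2i+1$ implies $\pi(D)\geq i$. For $i=0$, this follows from Lemma \ref{lpi}(i). If $\sigma(D)\geq2i+3$, then some proper descendant of $D$ has two children with $\sigma\geq2i+1$, and Lemma \ref{lpi}(ii) completes the induction. Thus $\sigma(G)\leq2p+2$.

Partition the tree of regions into maximal paths on which $\sigma$ is constant. For each of them, choose a path $P$ of excess $0$ in $G$ from the base of its smallest region to the base of its largest region. Suppose that $D$ and its child $C$ lie on this path of regions. Let $v$ and $z$ be the vertices of $P$ in $\partial C$ and $\partial D$. Take the bag $X$ from the proof of Lemma \ref{lmerge}, with $e=0$ and with $P_v$ following $P$. By switching to $P_v$ at $X$, every $u\in\partial C$ can reach $z$ within the slab of $D$ with excess at most $2\lambda$. So we perform one breadth first search from $z$ into the slab, and let pointers follow its paths from $\partial C$ to $z$. All remaining vertices of $G-r$ get default pointers. The slabs are disjoint, so the total time is $O(m)$.

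A pointer path has excess at most $2\lambda$ in each slab. After traversing two slabs with the same value of $\sigma$, it has reached $P$, and it gains no further excess until $\sigma$ changes. Hence all excesses are at most $4\lambda(\sigma(G)+1)$. In every nested family, all but $\sigma(G)+1$ regions have their base routed to a single vertex in the base of their parent. The argument for (\ref{ewidth}) therefore bounds the additive error by $O(\rho(\sigma(G)+1))=O(\rho(p+1))$.
\end{proof}

\end{document}
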